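\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\alphahat{\widehat{\alpha}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Eight general lines in $\P^{12}$ and varieties of Fano type}
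\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider blowups of even dimensional projective spaces along general lines. We prove that for $2\le m\le 6$ the blowup of $\P^{2m}$ along $m+2$ general lines is of Fano type, and hence a Mori dream space, although its anticanonical divisor is not nef. The proof exhibits the blowup of $\P^{12}$ along eight lines as a birational contraction of a moduli space of rank three sheaves on a del Pezzo surface of degree one.

As an application we show that the Waldschmidt constant of eight general lines in $\P^{12}$ is $40/31$.
\end{abstract}

\maketitle

\section{Introduction}

Deciding which blowups of projective space have a finitely generated Cox ring is a problem going back to Nagata's work on Hilbert's fourteenth problem. For very general points the answer is due to Mukai \cite{Muk01,Muk05} and to Castravet and Tevelev \cite{CT06}. The blowup of $\P^n$ at $r$ such points is a Mori dream space exactly when $r\le 8,7,8$ for $n=2,3,4$ respectively, and $r\le n+3$ for $n\ge5$. Araujo and Massarenti \cite{AM16} showed that all of these varieties are of Fano type.

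Much less is known for centers of positive dimension. Dumitrescu, Postinghel and Urbinati \cite{DPU17} proved that the blowup of $\P^3$ along $s$ general lines is weak Fano if and only if $s\le6$. Some special configurations of points and lines are treated in \cite{HY}. The closely related problem of computing Waldschmidt constants of general linear subspaces is studied in \cite{GHVT13,DHST14,DHRST}.

Since a line is spanned by two points, the bound $r\le n+3$ singles out $2s=n+4$ as the first case in which finite generation might fail for $s$ lines in $\P^n$. We settle this case for $4\le n\le12$ and find that finite generation holds. To our knowledge this was open for every even $n\ge6$. Our main result is Theorem \ref{thm:main}, and the Waldschmidt constant for $n=12$ is computed in Theorem \ref{thm:wald}. We do not obtain a full classification: we prove nothing about $n\ge14$ or about larger numbers of lines.

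The idea of using vector bundles on a Gale dual surface is Mukai's \cite{Muk05}. He related $n+4$ points in $\P^n$ to bundles of rank two, and Casagrande, Codogni and Fanelli \cite{CCF19} developed this in detail for eight points in $\P^4$. Lines lead to bundles of rank three.

\section{Notation and basic facts}

We work over $\C$, and $\P(V)$ is the space of one dimensional subspaces of $V$. For $s\ge4$ let $X_s$ be the blowup of $\P^{2s-4}$ along general lines $l_1,\dots,l_s$. We write $H$ for the pullback of a hyperplane, $E_1,\dots,E_s$ for the exceptional divisors and $\E$ for their sum. Thus
$$-K_{X_s}=(2s-3)H-(2s-6)\E .$$

A smooth projective variety $X$ is of \emph{Fano type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. Equivalently, there is a klt pair $(X,\Delta)$ with $\Delta$ big and $K_X+\Delta\sim_\Q0$; see \cite[Section 2]{PS09}. This holds in particular if $-K_X$ is nef and big. Varieties of Fano type are Mori dream spaces by \cite[Corollary 1.3.2]{BCHM10}. A \emph{birational contraction} is a birational map whose inverse contracts no divisor.

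\begin{lemma}\label{lem:descent}
Let $X$ and $Y$ be smooth projective varieties, with $Y$ of Fano type. If there is a surjective morphism $Y\to X$ or a birational contraction $Y\dashrightarrow X$, then $X$ is of Fano type.
\end{lemma}

\begin{proof}
The first case is proved in \cite[Section 5]{FG12}. In the second, take a klt pair $(Y,\Delta)$ with $\Delta$ big and $K_Y+\Delta\sim_\Q0$. The pushforward $\Delta_X$ is big and $K_X+\Delta_X\sim_\Q0$. On a common resolution the pullbacks of $K_Y+\Delta$ and $K_X+\Delta_X$ differ by a $\Q$-linearly trivial divisor which is exceptional over $X$. So they are equal, and $(X,\Delta_X)$ is klt.
\end{proof}

\section{Obstacles to positivity}

The next two examples show that the most direct ways of proving that $X_s$ is of Fano type are not available.

\begin{example}[Negative curves]
The lines $l_1,\dots,l_{s-1}$ correspond to $s-1$ general two dimensional subspaces of $\C^{2s-3}$, among which there is exactly one linear relation. It determines a point on each of these lines, and the $s-1$ points are in linear general position in a $\P^{s-3}$. The proper transform $C$ of a rational normal curve of degree $s-3$ through them satisfies
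$$-K_{X_s}\cdot C\le(2s-3)(s-3)-(2s-6)(s-1)=3-s<0.$$
So $-K_{X_s}$ is never nef.
\end{example}

\begin{example}[Unions of hyperplanes]
Any $s-2$ of the lines span a hyperplane. The sum of the proper transforms of these hyperplanes has class proportional to $sH-(s-2)\E$. This shows that $-K_{X_s}$ is big when $\frac{s}{s-2}<\frac{2s-3}{2s-6}$, which holds only for $s\le5$.
\end{example}

Nevertheless we have the following.

\begin{theorem}\label{thm:main}
The following varieties are of Fano type, and hence are Mori dream spaces:
\begin{itemize}
\item[A)] the blowup of $\P^{4}$ along at most $4$ general lines;
\item[B)] the blowup of $\P^{6}$ along at most $5$ general lines;
\item[C)] the blowup of $\P^{8}$ along at most $6$ general lines;
\item[D)] the blowup of $\P^{10}$ along at most $7$ general lines;
\item[E)] the blowup of $\P^{12}$ along at most $8$ general lines.
\end{itemize}
\end{theorem}

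We reduce to the case of $X_8$ in subsection \ref{sec:reduction} and treat that case in section \ref{sec:eight}.

\section{Gale duality for lines}

\subsection{The blowup as a quotient}
Let $W$ be a vector space of dimension $3$ and let $Q=(W\otimes\cO)/\cO(-1)$ be the universal quotient bundle on $\P^2=\P(W)$. Its fiber at $p$ is $Q_p=W/p$. For general points $p_1,\dots,p_s\in\P^2$ put
$$V=\Big(\bigoplus_{i=1}^sQ_{p_i}\Big)\Big/W,$$
where $W$ is embedded diagonally, and let $U_i\subset V$ be the image of $Q_{p_i}$. Then $\dim V=2s-3$, and the $l_i=\P(U_i)$ are disjoint lines in $\P(V)$.

General lines arise in this way. Indeed, they are given by a general surjection $(\C^2)^s\to\C^{2s-3}$. Its kernel is the image of a general linear map $W\to(\C^2)^s$, and the components of that map are surjective, with general points $p_i$ as kernels.

Let $F=Q\oplus\cO$. The group $G=W\rtimes\C^*$ acts on $F$ by $(u,t)\mapsto(cu+tw,t)$. Since $Q$ is simple, $H^0(Q)=W$ and $H^0(Q^\vee)=0$, the group $\Aut F$ is the product of $G$ and the scalars. Consider the $G$-variety
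$$B_s=\prod_{i=1}^s\P(F_{p_i})\cong(\P^2)^s,$$
and write its points as $b=(b_1,\dots,b_s)$ with $b_i=[u_i:t_i]$.

\begin{lemma}\label{lem:quotient}
There is a $G$-invariant open set $B_s^\circ\subset B_s$, with complement of codimension at least $2$, on which $b\mapsto[\sum u_i/t_i]$ defines a principal $G$-bundle $q:B_s^\circ\to X_s$. Moreover $q^*E_i=\{t_i=0\}$.
\end{lemma}

\begin{proof}
Fix $i$ and write $\bigoplus_{j\ne i}Q_{p_j}=W\oplus W'$, so that $V=U_i\oplus W'$. Let $C_i\subset B_s$ be the open set where $t_j\ne0$ for all $j\ne i$ and $(u_j/t_j)_{j\ne i}\notin W$. Each $W$-orbit in $C_i$ contains a unique point for which $y=(u_j/t_j)_{j\ne i}$ lies in $W'$. Hence
$$C_i\cong W\times(W'\setminus0)\times\P(U_i\oplus\C).$$
The quotient of the last two factors by $\C^*$ is given by
$$(y,[u_i:t_i])\mapsto([u_i+t_iy],[y])\in\P(V)\times\P(W').$$
Its image is the blowup of $\P(V)$ along $l_i$, with exceptional divisor $t_i=0$. Thus $C_i$ is a principal $G$-bundle over this blowup.

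Remove from $C_i$ the preimages of the other lines, and let $B_s^\circ$ be the union of the resulting open sets. The maps agree on overlaps and define $q$. At a point outside $B_s^\circ$, either two of the $t_j$ vanish or $(u_j/t_j)_{j\ne i}\in W$ for some $i$. These conditions have codimension $2$ and $2s-5$ respectively.
\end{proof}

A form $f$ of degree $d$ on $V$ is the same as a $W$-invariant form in $u_1,\dots,u_s$. It vanishes to order at least $m_i$ along $l_i$ exactly when its degree in $u_i$ is at most $d-m_i$. In that case the corresponding member of $|dH-\sum m_iE_i|$ pulls back under $q$ to the zero divisor of
\begin{equation}\label{eq:dictionary}
t_1^{d-m_1}\cdots t_s^{d-m_s}\,f(u_1/t_1,\dots,u_s/t_s).
\end{equation}
So the Cox ring of $X_s$ is the invariant ring $\C[u,t]^W$, and Theorem \ref{thm:main} gives a positive case of Hilbert's fourteenth problem.

\begin{corollary}
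Let $4\le s\le8$ and let $p_1,\dots,p_s\in\P(W)$ be general. The ring of invariants of the additive group $W\cong\C^3$, acting on $\C^{3s}$ by $(u_i,t_i)\mapsto(u_i+t_i\,(w\bmod p_i),\,t_i)$, is finitely generated.
\end{corollary}

\subsection{Reduction to eight lines}\label{sec:reduction}

\begin{proof}[Proof of Theorem \ref{thm:main}, part I]
By Lemma \ref{lem:descent} we may assume in each case that the number of lines is maximal, so the varieties in question are $X_4,\dots,X_8$. We show that for $s\ge5$, if $X_s$ is of Fano type, then so is $X_{s-1}$.

As $G$ acts linearly on $F_{p_s}$, the variety
$$Y=\big(B_{s-1}^\circ\times\P(F_{p_s})\big)/G$$
is the projectivization of a vector bundle on $X_{s-1}$. The set $B_s^\circ\cap(B_{s-1}^\circ\times\P(F_{p_s}))$ has complement of codimension at least $2$ in $B_s$, and its quotient by $G$ is open in both $X_s$ and $Y$. Hence $X_s$ and $Y$ are isomorphic in codimension one. Now apply Lemma \ref{lem:descent} to $X_s\dashrightarrow Y$ and then to $Y\to X_{s-1}$.
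\end{proof}

\section{The variety $X_8$}\label{sec:eight}

From now on $s=8$, and we drop the index from $X_8$, $B_8$ and $B_8^\circ$. Let $\pi:S\to\P^2$ be the blowup of $p_1,\dots,p_8$, with exceptional curves $e_i$. Put $e=\sum e_i$ and let $h$ be the pullback of a line. The divisor $A=-K_S=3h-e$ is ample and $A^2=1$. We fix a smooth elliptic curve $\Gamma\in|A|$. Degrees and slopes are taken with respect to $A$, and stable means slope stable.

\subsection{A family of bundles of rank three}
For $b\in B$ define a vector bundle on $S$ by
$$\cE_b=\ker\Big(\pi^*F(e)\longrightarrow\bigoplus_i(F_{p_i}/b_i)\otimes\cO_{e_i}(e_i)\Big).$$
These bundles form a family over $B$. Each contains $\pi^*F$ with quotient $\bigoplus\cO_{e_i}(-1)$, so its class in $K(S)$ is $v=[\pi^*Q]+[\cO(e)]$. This class has rank $3$, first Chern class $h+e$, degree $11$ and $\ch_2=-9/2$.

For a divisor $D$ on $S$ put $\xi=h+e-3D$. Riemann--Roch gives $\chi(v,v)=-11$ and
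\begin{equation}\label{eq:RR}
\chi(\cO(D),v)=\frac{\xi^2+3\,\xi\cdot A-2}{6},\qquad
\chi(v,\cO(D))=\frac{\xi^2-3\,\xi\cdot A-2}{6}.
\end{equation}

\begin{lemma}\label{lem:numerics}
If $D\cdot A=4$, then $\chi(v,\cO(D))\le-1$ and $\chi(\cO(D),v)\le-2$.
\end{lemma}

\begin{proof}
Here $\xi\cdot A=-1$, so $\xi^2\le1$ by the Hodge index theorem. The two integers in question are $(\xi^2+1)/6$ and $(\xi^2+1)/6-1$, and it remains to exclude $\xi^2=-1$. In that case $-\xi=ah-\sum m_ie_i$ would be one of the $240$ classes of $(-1)$-curves, so $-1\le m_i\le3$. Since $-\xi\equiv-h-e\pmod 3$, all $m_i$ would equal $1$. Then $a=3$ and $\xi^2=1$, a contradiction.
\end{proof}

We call a family of sheaves over a smooth base \emph{complete} if its Kodaira--Spencer map is surjective at every point.

\begin{lemma}\label{lem:complete}
For $b,b'\in B^\circ$, the bundles $\cE_b$ and $\cE_{b'}$ are isomorphic if and only if $q(b)=q(b')$. These bundles are simple, and the family is complete over $B^\circ$.
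\end{lemma}

\begin{proof}
A homomorphism $\cE_b\to\cE_{b'}$ restricts to an endomorphism of $F$ away from the $p_i$, and this extends over $\P^2$. Therefore
$$\Hom(\cE_b,\cE_{b'})=\{\varphi\in\End F:\ \varphi(b_i)\subset b_i'\text{ for all }i\}.$$
This gives the first claim. As $G$ acts freely on $B^\circ$, the only units of the algebra $\End\cE_b$ are scalars, so $\cE_b$ is simple.

A nonzero scalar does not vanish along $\Gamma$. Hence
$$\Ext^2(\cE_b,\cE_b)=\Hom(\cE_b,\cE_b(-\Gamma))^\vee=0,$$
and $\Ext^1(\cE_b,\cE_b)$ has dimension $12$. The description of homomorphisms above also holds over $\C[\varepsilon]/(\varepsilon^2)$. It shows that the kernel of the Kodaira--Spencer map at $b$ is the tangent space to the $G$-orbit. So the image has dimension $16-4=12$.
\end{proof}

\subsection{Stability}
We use the following standard estimate.

\begin{lemma}\label{lem:codim}
Let $(\cE_t)_{t\in T}$ be a complete family of sheaves on $S$, let $Z\subset T$ be an irreducible closed subvariety, and let $t\in Z$ be very general. If $0\to\cG\to\cE_t\to\cR\to0$ is exact and $\Ext^2(\cR,\cE_t)=\Ext^2(\cG,\cG)=0$, then
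$$\codim Z\ge-\chi(\cG,\cR).$$
\end{lemma}

\begin{proof}
The relative Quot scheme over $Z$ is a countable union of smooth locally closed subvarieties. By generic smoothness, its tangent space at any point over $t$ surjects onto $T_tZ$. By \cite[Proposition 2.2.7]{HL10}, $T_tZ$ then lies in the kernel of
$$T_tT\to\Ext^1(\cE_t,\cE_t)\to\Ext^1(\cG,\cE_t)\to\Ext^1(\cG,\cR).$$
All three maps are surjective by the hypotheses. Thus $\codim Z\ge\dim\Ext^1(\cG,\cR)\ge-\chi(\cG,\cR)$.
\end{proof}

Since $3$ and $11$ are coprime, semistable sheaves of class $v$ are stable.

\begin{proposition}\label{prop:stable}
The closed set of $b\in B^\circ$ for which $\cE_b$ is not stable has codimension at least $2$.
\end{proposition}

\begin{proof}
We first restrict to $\Gamma$. Let $\cE nd_0$ denote traceless endomorphisms. By Serre duality and simplicity, $H^2(\cE nd_0(\cE_b)(-\Gamma))=0$. So the map
$$H^1(S,\cE nd_0(\cE_b))\to H^1(\Gamma,\cE nd_0(\cE_b|_\Gamma))$$
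is surjective, and the bundles $\cE_b|_\Gamma\otimes L$ form a complete family over $B^\circ\times\Pic^0\Gamma$.

In a complete family on an elliptic curve, the locus where the Harder--Narasimhan factors have ranks $r_i$ and degrees $d_i$, listed by decreasing slope, has codimension $\sum_{i<j}(r_jd_i-r_id_j)$; see \cite{AB83} or \cite[Chapter 15]{LP97}. Twisting by $L$ does not change the type. For rank $3$ and degree $11$, the codimension is $3d_1-11$ for ranks $(1,2)$, it is $3d_1-22\ge2$ for ranks $(2,1)$, and it is $2(d_1-d_3)\ge4$ for ranks $(1,1,1)$. Hence, outside a subset of $B^\circ$ of codimension at least $2$, the bundle $\cE_b|_\Gamma$ is either stable or has a line subbundle of degree $4$ with stable quotient of degree $7$.

Suppose that $Z\subset B^\circ$ is a prime divisor of unstable bundles, and take $b\in Z$ very general. Let $\cG\subset\cE_b$ be a saturated subsheaf of slope greater than $11/3$, with quotient $\cR$. As $\cR$ is torsion free, $\cG|_\Gamma$ injects into $\cE_b|_\Gamma$. By the previous paragraph, $\cG=\cO(D)$ with $D\cdot A=4$, and $\cR|_\Gamma$ is stable of degree $7$. Restricting saturated subsheaves to $\Gamma$ again shows that $\cR$ is stable.

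Thus $\cE_b$ is an extension of stable sheaves of slopes $4$ and $7/2$, while $\cR(-A)$ is stable of slope $5/2$. Therefore $\Ext^2(\cR,\cE_b)=\Hom(\cE_b,\cR(-A))^\vee=0$. Also $\Ext^2(\cG,\cG)=H^2(\cO_S)=0$. Lemmas \ref{lem:codim} and \ref{lem:numerics} give
$$1=\codim Z\ge-\chi(\cO(D),\cR)=1-\chi(\cO(D),v)\ge3,$$
which is absurd.
\end{proof}

\subsection{The moduli space}
The moduli space of stable torsion free sheaves of class $v$ is projective and carries a universal sheaf, because rank and degree are coprime \cite[Chapter 4]{HL10}. For such a sheaf $\cE$ we have $\Ext^2(\cE,\cE)=\Hom(\cE,\cE(-A))^\vee=0$, so the moduli space is smooth of dimension $12$. Let $M$ be the component containing the stable bundles $\cE_b$.

We need two facts about the determinant line bundle $\mathcal L_1$ associated with a polarization $A$ on a surface.
\begin{itemize}
\item[(i)] The bundle $\mathcal L_1$ is semiample, and the morphism given by a suitable power separates slope stable locally free sheaves \cite{Li93}, \cite[Section 8.2]{HL10}.
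\item[(ii)] If $A=-K_S$, then $-K_M$ is numerically a positive multiple of $\mathcal L_1$ \cite[Section 8.3]{HL10}. Indeed, by Grothendieck--Riemann--Roch both classes are positive multiples of the pushforward to $M$ of $(6c_2-2c_1^2)\cdot A$, where $c_1,c_2$ are the Chern classes of the universal sheaf.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}, part II]
The general point of $M$ is locally free, so $-K_M$ is nef and big by (i) and (ii). Hence $M$ is of Fano type.

Let $X^{\rm st}\subset X$ be the image under $q$ of the set of $b$ with $\cE_b$ stable. By Lemmas \ref{lem:quotient} and \ref{lem:complete}, the classifying map descends to an injective morphism $X^{\rm st}\to M$. Both varieties are smooth of dimension $12$, so this is an open immersion by Zariski's main theorem. By Proposition \ref{prop:stable}, the complement of $X^{\rm st}$ in $X$ has codimension at least $2$. Thus $M\dashrightarrow X$ is a birational contraction, and $X$ is of Fano type by Lemma \ref{lem:descent}.
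\end{proof}

\section{Waldschmidt constants}

Let $I_s$ be the ideal of $s$ general lines in $\P^{12}$. Write $\alpha(I_s^{(m)})$ for the least degree of a nonzero form vanishing to order at least $m$ along all of the lines. The \emph{Waldschmidt constant} is
$$\alphahat(I_s)=\inf_m\frac{\alpha(I_s^{(m)})}{m}.$$

\begin{theorem}\label{thm:wald}
For eight general lines in $\P^{12}$ and each $i$, there is a unique quintic hypersurface vanishing to order at least $3$ along $l_i$ and to order at least $4$ along the other seven lines. Moreover
$$\alphahat(I_8)=\frac{40}{31}.$$
\end{theorem}

A count of conditions does not predict these quintics: the virtual dimension is $6188-325-7\cdot1183=-2418$. The upper bound on $\alphahat(I_8)$ comes from adding the eight quintics, as is done in \cite{DHRST} with six surfaces of degree $12$ for six lines in $\P^3$. For the lower bound we work on $M$.

\subsection{Nine theta divisors}
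Put $D_0=h$ and $D_i=h-A+e_i$ for $i=1,\dots,8$. Each $D_i$ has degree $3$, and the corresponding class $\xi$ satisfies $\xi^2=-4$ and $\xi\cdot A=2$. For $i\ne j$ the class $D_i-D_j$ has square $-2$ and degree $0$. By \eqref{eq:RR} and Riemann--Roch,
\begin{equation}\label{eq:block}
\chi(\cO(D_i),v)=0,\qquad\chi(v,\cO(D_i))=-2,\qquad\chi(\cO(D_j),\cO(D_i))=\delta_{ij}.
\end{equation}

Suppose that $\cE\in M$ admits a nonzero map from $\cO(D_i)$. Subsheaves of $\cE$ of ranks $1$ and $2$ have degrees at most $3$ and $7$. So we get an exact sequence
\begin{equation}\label{eq:extension}
0\to\cO(D_i)\to\cE\to\cR\to0
\end{equation}
with $\cR$ torsion free and semistable of slope $4$. Then $\Hom(\cE,\cR(-A))=0$ and $\chi(\cO(D_i),\cR)=-1$. Lemma \ref{lem:codim}, applied with $Z=M$, shows that a very general $\cE$ admits no such map.

By stability $H^2(\cE(-D_i))=0$ for all $\cE\in M$. Hence
$$\Theta_i=\{\cE\in M:\ H^0(\cE(-D_i))\ne0\}$$
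is a divisor, possibly empty, cut out by a section of the inverse of the determinant of cohomology of $\cE(-D_i)$. This line bundle does not depend on the choice of universal sheaf, since $\chi(\cE(-D_i))=0$. Put $\Theta=\Theta_0+\dots+\Theta_8$.

\begin{lemma}\label{lem:rigid}
A rational function on $M$ with poles only along $\Theta$ is constant.
\end{lemma}

\begin{proof}
Let $Z$ be a component of $\Theta_i$ and let $\cE\in Z$ be very general. We first construct a curve $C\to M$ through $\cE$ with $\Theta\cdot C=-1$.

We claim that the sheaf $\cR$ in \eqref{eq:extension} is stable. Otherwise $\cE$ has a torsion free quotient $\cN$ of rank $1$ and degree $4$. Its kernel $\cG$ has rank $2$ and degree $7$, and is stable. By slopes, $\Ext^2(\cN,\cE)=\Ext^2(\cG,\cG)=0$. Let $k$ be the colength of $\cN$ in its double dual $\cO(D)$. By Lemma \ref{lem:numerics},
$$\chi(\cG,\cN)=\big(\chi(v,\cO(D))-3k\big)-(1-2k)\le-2.$$
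This contradicts Lemma \ref{lem:codim}, since $\codim Z=1$.

Next, every nonsplit extension $\cE'$ of $\cR$ by $\cO(D_i)$ is stable. A subsheaf of rank $1$ and degree at least $4$ would inject into $\cR$ and contradict its stability. A torsion free quotient of rank $1$ and degree at most $3$ cannot factor through $\cR$. So it would receive a nonzero map from $\cO(D_i)$, necessarily an isomorphism, and the extension would split.

By \eqref{eq:block}, $\dim\Ext^1(\cR,\cO(D_i))\ge-\chi(\cR,\cO(D_i))=3$. Choose a line $C\subset\P(\Ext^1(\cR,\cO(D_i)))$ through the class of \eqref{eq:extension}. The universal extension
$$0\to\cO(D_i)\boxtimes\cO_C(1)\to\cE_C\to\cR\boxtimes\cO_C\to0$$
gives a morphism $C\to M$ with $\Theta_j\cdot C=-\chi(\cO(D_j),\cO(D_i))=-\delta_{ij}$. Thus $\Theta\cdot C=-1$.

Now let $f$ be a nonconstant function whose polar divisor $P$ is supported on $\Theta$. Choose a component $Z$ of $\Theta$ for which $c=\mult_ZP/\mult_Z\Theta$ is largest, so $c>0$. The effective $\Q$-divisor $(c\Theta-P)+(f)_0$ is numerically equivalent to $c\Theta$ and does not contain $Z$. It therefore has nonnegative degree on a curve $C$ as above through a very general point of $Z$. This contradicts $\Theta\cdot C=-1$.
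\end{proof}

\begin{lemma}\label{lem:exceptional}
Every prime divisor contained in $M\setminus X^{\rm st}$ is contained in $\Theta_0$.
\end{lemma}

\begin{proof}
The group $\Pic X^{\rm st}=\Pic X$ has rank $9$, and $X^{\rm st}$ has only constant units. So the number of such divisors is $\rho(M)-9$.

The K\"unneth components of the Chern character of any universal sheaf generate the ring $H^*(M,\Q)$ \cite{Bea95,Mar07}. In particular $H^2(M,\Q)$ is spanned by the classes
$$\lambda(w)=c_1\big(\det R\Gamma(\cE\otimes w)\big),\qquad w\in K(S)\cong\mathbb Z^{11},$$
and $\lambda$ is additive in $w$. For $w_0=4[\cO_{\rm pt}]-[\cO_\Gamma]$ we have $\chi(v\otimes w_0)=1$. After twisting the universal sheaf by a line bundle from $M$, we may assume that $\lambda(w_0)=0$. Hence $\rho(M)\le10$.

A section of $\cE_b(-h)$ gives a section of $F(-1)$ and is therefore zero. So $\Theta_0$ is disjoint from $X^{\rm st}$. If $\Theta_0$ is nonempty, its support is thus the only divisor in question. If it is empty, then $\lambda([\cO(-h)])=0$ as well. In that case $\rho(M)\le9$ and there is no such divisor.
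\end{proof}

\subsection{The quintics}

\begin{proof}[Proof of Theorem \ref{thm:wald}]
Fix $i\in\{1,\dots,8\}$, so that $-D_i=2h-e-e_i$. Twist the definition of $\cE_b$ by $\cO(-D_i)$. Since $\pi^*F(2h-e_i)$ and the sheaves on the $e_j$ have no higher cohomology, the cohomology of $\cE_b(-D_i)$ is computed by the map
$$H^0(F(2)\otimes\mathcal I_{p_i})\longrightarrow\Hom(T_{p_i}\P^2,F_{p_i}/b_i)\oplus\bigoplus_{j\ne i}F_{p_j}/b_j.$$
It records the derivative of a section at $p_i$ and its values at the other points. Both sides have dimension $18$. The determinant has degree $2$ in $b_i$ and degree $1$ in each other $b_j$. It defines the pullback of $\Theta_i$ on the stable locus, so it is not identically zero.

On the chart where all $t_j=1$, identify $F_{p_j}/b_j$ with $Q_{p_j}$ by $(u,t)\mapsto u-tu_j$. The $13$ columns coming from $Q(2)$ are constant, and the $5$ columns coming from $\cO(2)$ are linear in the $u_j$. So the determinant is a form of degree $5$. It is $W$-invariant, because its divisor is invariant and $W$ has no nontrivial characters. By \eqref{eq:dictionary}, the closure in $X$ of $\Theta_i|_{X^{\rm st}}$ has class
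$$5H-4\E+E_i.$$
This proves that the quintics exist. The sum of the eight classes is $40H-31\E$, whence $\alphahat(I_8)\le40/31$.

Consider a rational function on $X$ with poles only along these eight divisors. By Lemma \ref{lem:exceptional}, as a function on $M$ it has poles only along $\Theta$, so it is constant by Lemma \ref{lem:rigid}. Therefore
$$h^0\big(X,\,k(40H-31\E)\big)=1\qquad\text{for all }k\ge1.$$
In particular each quintic is unique. Finally, if $dH-m\E$ were effective with $d/m<40/31$, then
$$m(40H-31\E)=31(dH-m\E)+(40m-31d)H$$
would be big. This contradiction shows that $\alphahat(I_8)=40/31$.
\end{proof}

For fewer lines the constants are elementary. Six lines lie in a hyperplane. For seven lines, the seven hyperplanes spanned by six of them give $\alphahat(I_7)\le7/6$. Conversely, seven general lines span $\P^{12}$, so a nonzero form of degree $d$ vanishing to order $m$ along each satisfies $d\le7(d-m)$. Altogether we have the following values in $\P^{12}$.

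\renewcommand{\arraystretch}{1.5}
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
$s$ & $1,\dots,6$ & $7$ & $8$\\
\hline
$\alphahat(I_s)$ & $1$ & $\frac76$ & $\frac{40}{31}$\\
\hline
\end{tabular}
\end{center}

\medskip
For $s\ge9$ the blowup of $\P^2$ at $p_1,\dots,p_s$ is no longer a del Pezzo surface, and the argument of section \ref{sec:eight} does not apply as it stands. We do not know for which $s\ge9$ the variety $X_s$ is a Mori dream space.

\begin{thebibliography}{BCHM10}

\bibitem[AB83]{AB83} M.~F.~Atiyah, R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

\bibitem[AM16]{AM16} C.~Araujo, A.~Massarenti, \emph{Explicit log Fano structures on blow-ups of projective spaces}, Proc. Lond. Math. Soc. 113 (2016).

\bibitem[Bea95]{Bea95} A.~Beauville, \emph{Sur la cohomologie de certains espaces de modules de fibr\'es vectoriels}, in: Geometry and Analysis (Bombay, 1992), Tata Inst. Fund. Res., 1995.

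\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[CCF19]{CCF19} C.~Casagrande, G.~Codogni, A.~Fanelli, \emph{The blow-up of $\P^4$ at 8 points and its Fano model, via vector bundles on a del Pezzo surface}, Rev. Mat. Complut. 32 (2019).

\bibitem[CT06]{CT06} A.-M.~Castravet, J.~Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. 142 (2006).

\bibitem[DHRST]{DHRST} M.~Dumnicki, B.~Harbourne, J.~Ro\'e, T.~Szemberg, H.~Tutaj-Gasi\'nska, \emph{Unexpected surfaces singular on lines in $\P^3$}, arXiv preprint, 2019.

\bibitem[DHST14]{DHST14} M.~Dumnicki, B.~Harbourne, T.~Szemberg, H.~Tutaj-Gasi\'nska, \emph{Linear subspaces, symbolic powers and Nagata type conjectures}, Adv. Math. 252 (2014).

\bibitem[DPU17]{DPU17} O.~Dumitrescu, E.~Postinghel, S.~Urbinati, \emph{Cones of effective divisors on the blown-up $\P^3$ in general lines}, Rend. Circ. Mat. Palermo 66 (2017); arXiv:1512.09005.

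\bibitem[FG12]{FG12} O.~Fujino, Y.~Gongyo, \emph{On canonical bundle formulas and subadjunctions}, Michigan Math. J. 61 (2012).

\bibitem[GHVT13]{GHVT13} E.~Guardo, B.~Harbourne, A.~Van Tuyl, \emph{Asymptotic resurgences for ideals of positive dimensional subschemes of projective space}, Adv. Math. 246 (2013).

\bibitem[HY]{HY} Z.~He, L.~Yang, \emph{Birational geometry of blow-ups of projective spaces along points and lines}, arXiv:1910.11854.

\bibitem[HL10]{HL10} D.~Huybrechts, M.~Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[LP97]{LP97} J.~Le Potier, \emph{Lectures on Vector Bundles}, Cambridge University Press, 1997.

\bibitem[Li93]{Li93} J.~Li, \emph{Algebraic geometric interpretation of Donaldson's polynomial invariants}, J. Differential Geom. 37 (1993).

\bibitem[Mar07]{Mar07} E.~Markman, \emph{Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces}, Adv. Math. 208 (2007).

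\bibitem[Muk01]{Muk01} S.~Mukai, \emph{Counterexample to Hilbert's fourteenth problem for the 3-dimensional additive group}, RIMS preprint 1343, 2001.

\bibitem[Muk05]{Muk05} S.~Mukai, \emph{Finite generation of the Nagata invariant rings in A-D-E cases}, RIMS preprint 1502, 2005.

\bibitem[PS09]{PS09} Yu.~Prokhorov, V.~Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. 18 (2009).

\end{thebibliography}

\end{document}
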